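# Rank-based estimation of high-dimensional graphical models without a Gaussian copula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonparanormal model frees a Gaussian graphical model from its marginal distributions, but it still prescribes the form of the dependence. In this paper we show that the Gaussian copula can be dropped as well. We consider densities with unknown pairwise interactions, each either supermodular or submodular. Their conditional independence graph is the support of a partial Kendall correlation matrix, which we estimate from ranks in polynomial time and without tuning. Suppose that the graph has degree $d$ and that the interactions are attractive, possibly after reversing some variables. Then the entrywise error is $O(d\log^2 n\sqrt{\log(np)/n})$, with an absolute constant. No smoothness, moment, boundedness, eigenvalue or incoherence condition is required. Thus, for fixed $d$, a purely qualitative assumption gives the Gaussian rate up to logarithmic factors. For arbitrary sign patterns, the same estimator has error $O(\sqrt{\log(np)/n})$ under a variation bound that covers nonparanormal models. We also prove that the graph of any totally positive density, with interactions of any order, can be recovered from $O(\log p)$ observations, with a constant depending only on the weakest edge. Lower bounds show that the near-Gaussian guarantee fails if either the sign condition or the pairwise structure is removed.

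## 1. Introduction.

The conditional independence graph of a random vector $X=(X_1,\ldots,X_p)$ joins $j$ and $k$ unless $X_j$ and $X_k$ are independent given the other variables. Recovering this graph from $n\ll p$ observations is a basic task of multivariate statistics. For normal data the graph is the support of the precision matrix $\Theta$. It can then be estimated by neighborhood selection [Meinshausen and Bühlmann (2006)], the graphical lasso [Ravikumar et al. (2011)] or CLIME [Cai, Liu and Luo (2011)].

Real data are seldom normal. Liu, Lafferty and Wasserman (2009) studied the nonparanormal model, in which $(f_1(X_1),\ldots,f_p(X_p))\sim N_p(0,\Theta^{-1})$ for unknown increasing functions $f_j$ and a correlation matrix $\Theta^{-1}$. Xue and Zou (2012) and Liu et al. (2012) showed that rank-based estimators achieve the rates of an oracle who knows the $f_j$. Arbitrary margins therefore cost nothing in rate. The dependence, however, remains Gaussian, because every interaction in the log-density must equal $-\theta_{jk}f_j(x_j)f_k(x_k)$.

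Several authors have relaxed this restriction. Lafferty, Liu and Wasserman (2012) considered smooth densities on forests. Yang et al. (2015) and Yang, Ning and Liu (2018) allowed general base measures with bilinear interactions. Sun, Kolar and Xu (2015) placed the interactions in a reproducing kernel Hilbert space and assumed incoherence. Suggala, Kolar and Ravikumar (2017) treated a nonparametric exponential family under restricted strong convexity. Shah, Shah and Wornell (2021) avoided such curvature conditions for bounded variables and a known finite basis. All of these results limit, in some quantitative way, how rough or how strong the interactions may be.

Some assumption is necessary, since Shah and Peters (2020) proved that no test of conditional independence that is valid for all continuous distributions has nontrivial power. The usual remedy is smoothness, which gives rates that deteriorate with the dimension [Neykov, Balakrishnan and Wasserman (2021)]. Shape constraints are another possibility. Hore et al. (2025) obtained a valid test of a single conditional independence under stochastic monotonicity. Fallat et al. (2017) developed the Markov theory of totally positive distributions, and Wang, Roy and Uhler (2020) and Kelner et al. (2020) showed that total positivity helps in learning Gaussian graphs. To our knowledge, it has not been shown that a shape constraint can replace the distributional model in high-dimensional graph recovery. We study the following class.

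*The monotone graphical model*: $X$ has a density, with respect to some product of $\sigma$-finite measures, proportional to
$$\exp\Big\{\sum_{j<k}\psi_{jk}(x_j,x_k)\Big\},\tag{1}$$
where each $\psi_{jk}$ is a real-valued function whose mixed differences
$$\psi_{jk}(x',y')-\psi_{jk}(x,y')-\psi_{jk}(x',y)+\psi_{jk}(x,y),\qquad x<x',\ y<y',$$
are either all nonnegative or all nonpositive. The base measures, the functions and their signs are unknown.

The model is *attractive* if all mixed differences are nonnegative. It is *unfrustrated* if it becomes attractive when some $X_j$ are replaced by $-X_j$. Equivalently, every cycle of the graph has an even number of negative edges.

Model (1) contains all nonparanormal models, all Ising models and all bilinear models of Yang, Ning and Liu (2018). Its unfrustrated members include every monotone model on a forest and every positive, totally positive density with a triangle-free graph. They also include every field with $\psi_{jk}=-V_{jk}(x_j-x_k)$ for convex $V_{jk}$. The variables may be discrete, continuous or mixed, and the interactions may be discontinuous and arbitrarily strong.

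Our main result, Theorem 1, is that unfrustrated models of bounded degree can be learned at the Gaussian rate, up to logarithmic factors, uniformly over the whole class. The proof has two main steps. First, the signs of the difference of two observations form an Ising model once we condition on the unordered values. Second, an attractive interaction, however rough or strong, can be compressed to one of polylogarithmic complexity for the purpose of predicting these signs.

Several ingredients come from earlier work. Conditioning on unordered values is due to Kalbfleisch (1978) and Liang and Qin (2000). It was used for graphical models by Yang, Ning and Liu (2018) and is related to the duplicate variables of Ginibre (1970). Averaging products of residuals gives the generalized covariance measure of Shah and Peters (2020). Our indicator features resemble those of the highly adaptive lasso [van der Laan (2017)]. Our multiplicative updates follow Cesa-Bianchi, Mansour and Stoltz (2007) and Orabona and Pál (2016), and Klivans and Meka (2017) used updates of this kind for discrete graphical models. The main new ingredient is the compression result, Lemma 2.

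Section 2 describes the estimators. Section 3 establishes their properties for unfrustrated models, for arbitrary sign patterns and for general totally positive distributions. Section 4 gives lower bounds, and Section 5 has concluding remarks. Proofs are in the Appendix.

## 2. Methodology.

We begin with notation. Throughout, $n\ge3$, $p\ge2$ and
$$\lambda=\sqrt{\log(np)/n}.$$
The letters $C$ and $c$ denote positive absolute constants whose values may change. For a matrix, $\|\cdot\|_{\max}$ is the largest absolute entry and $\|\cdot\|_{\ell_1}$ is the largest absolute column sum.

Let $F_j$ be the distribution function of $X_j$ and put $U_j=F_j(X_j)$. At an atom, $U_j$ is instead drawn uniformly from the jump interval, independently for each variable and observation. Then $U$ has uniform margins and the same graph as $X$. Its ranks are those of $X$ with ties broken at random. Since our procedures use only ranks, we may treat copies of $U$ as the data.

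Under (1), $U$ has a positive density $g$ on $(0,1)^p$ that is again of the form (1), up to univariate factors. On this scale, the mixed differences of $\psi_{jk}$ generate a measure $\mu_{jk}$ on $(0,1)^2$, in the same way as for a bivariate distribution function. This measure is finite on compact sets and has one sign. The pair $e=\{j,k\}$ is an edge exactly when $\mu_e\ne0$.

### 2.1. The "oracle" procedure.

Let $U$ and $U'$ be independent copies. Put $S_j=\operatorname{sign}(U_j-U_j')$, let $I_j$ be the open interval with endpoints $U_j$ and $U_j'$, and let $I=(I_1,\ldots,I_p)$. For $e=\{j,k\}$ and $\sigma\in\{\pm1\}^p$, write
$$R_e=I_j\times I_k,\qquad \sigma_e=\sigma_j\sigma_k,\qquad J_e=\tfrac12\mu_e(R_e).$$
Thus $S_e=1$ if the two observations are concordant on $e$, and $S_e=-1$ if they are discordant.

Let $\mathcal G_{jk}$ be the $\sigma$-field generated by $I$ and $(S_l)_{l\ne j,k}$. We define the *partial Kendall correlation*
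$$\tau_{jk}=\mathrm E\operatorname{Cov}(S_j,S_k\mid\mathcal G_{jk}),\tag{2}$$
and let $\mathbf T=(\tau_{jk})$, with zero diagonal. Unlike the usual conditional Kendall's tau, (2) does not require the two observations to agree in the other $p-2$ coordinates.

**Proposition 1.** *Assume model (1).*

*(a) We have $\Pr(S=\sigma\mid I)\propto\exp(\sum_eJ_e\sigma_e)$.*

*(b) The coefficient $\tau_{jk}$ has the sign of $\mu_{jk}$, and it vanishes exactly when $\{j,k\}$ is not an edge. With $h_j=\sum_{l\ne j,k}J_{jl}S_l$ and $h_k=\sum_{l\ne j,k}J_{kl}S_l$,*
$$\mathrm E\big\{e^{-2|h_j|-2|h_k|}\tanh|J_{jk}|\big\}\le|\tau_{jk}|\le\mathrm E\tanh|J_{jk}|.\tag{3}$$
*If $j$ and $k$ have no other neighbors, then $\tau_{jk}$ is Kendall's tau.*

*(c) In a nonparanormal model with $\max_j\theta_{jj}\le B$, we have $c_B|\theta_{jk}|\le|\tau_{jk}|\le|\theta_{jk}|$, where $c_B>0$ depends only on $B$.*

Hence $-\mathbf T$ plays the role of the off-diagonal part of the precision matrix. Fix $j\ne k$, and let $q^*$ be the law of $S$ given $\mathcal G_{jk}$. It is supported on the four sign vectors that agree with $S$ outside $\{j,k\}$. An oracle who knew $q^*$ could center $S_j$ and $S_k$ at their conditional means and average the product over disjoint pairs of observations. By Hoeffding's inequality, this estimates every entry of $\mathbf T$ to within $O_P(\lambda)$.

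### 2.2. The proposed rank-based estimators.

We mimic the oracle by predicting the signs of each pair of observations from the preceding pairs. A *feature* for $\{j,k\}$ is a triple $f=(e,z,\zeta)$, where $e$ is a pair of nodes that meets $\{j,k\}$, $z\in(0,1)^2$ and $\zeta\in\{\pm1\}$. Put
$$x_f(\sigma)=\tfrac12\,\zeta\,\sigma_e\,1\{z\in R_e\}.$$
We say that $f$ is *violated* if $x_f(S)<0$. Let $\nu$ be a finite nonnegative measure on features, with total mass $\|\nu\|$. It defines a law on the same four sign vectors, and a loss, by
$$q_\nu(\sigma)\propto\exp\int x_f(\sigma)\,d\nu(f),\qquad \ell(\nu)=-\log q_\nu(S).$$
The loss of the oracle is $\ell^*=-\log q^*(S)$.

* *The rank-based residual estimator.* Let $N=\lfloor n/3\rfloor$. Split the data into a pilot sample of size $N$ and $N$ disjoint pairs. Let $\mathcal F$ be the finite set of features for which both coordinates of $z$ are pilot values of the corresponding variables. Let $\mathcal H=\{2^{-1},2^{-2},\ldots,2^{-\lceil\log_2n\rceil}\}$.

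  Start with weights $w_{f,\eta}=1/(|\mathcal F||\mathcal H|)$ for $f\in\mathcal F$ and $\eta\in\mathcal H$. For $i=1,\ldots,N$, let $S_i$ be the sign vector of the $i$th pair, evaluate the features on that pair, and set
  $$\nu_i(f)=\sum_{\eta\in\mathcal H}\eta\,w_{f,\eta},\qquad \hat S_i=\sum_\sigma\sigma\,q_{\nu_i}(\sigma),\qquad y_{if}=x_f(S_i)-\sum_\sigma x_f(\sigma)\,q_{\nu_i}(\sigma).$$
  Then multiply each $w_{f,\eta}$ by $1+\eta y_{if}$. The estimator $\hat{\mathbf T}$ has zero diagonal and entries
  $$\hat\tau_{jk}=\frac1N\sum_{i=1}^N(S_{ij}-\hat S_{ij})(S_{ik}-\hat S_{ik}).\tag{4}$$
  It depends only on ranks, has no tuning parameter and takes $O(p^3n^3\log n)$ operations.

* *The rank-based greedy selector.* This procedure is intended for interactions of arbitrary order. Given $\kappa\in(0,1)$, put $K=\lceil\kappa^{-2}\rceil$, $h=\kappa/(16K)$ and $m=\lceil2h^{-K}\rceil$. Transform the second half of the sample by the empirical distribution functions of the first half, and call the result $\hat U$. For a set $A$ of nodes, the values $(\lfloor m\hat U_l\rfloor)_{l\in A}$ define the *$A$-cells*. Let $\hat\gamma_{jk}(A)$ be the average product of $\hat U_j$ and $\hat U_k$ after centering both within $A$-cells.

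  For each $j$, start from $A=\varnothing$. While some $k\notin A\cup\{j\}$ has $\hat\gamma_{jk}(A)>\kappa/2$, add one such $k$ to $A$. At the end, declare $k\in A$ a neighbor of $j$ if $\hat\gamma_{jk}(A\setminus\{k\})>\kappa/2$. This scheme of growing and pruning follows Bresler (2015).

### 2.3. Why not maximum likelihood?

The likelihood is unbounded over totally positive densities unless a further constraint is added [Robeva et al. (2021)]. One could penalize the mass of $\mu_e$, but the usual error bounds grow with that mass. In a bivariate normal model with correlation $1-\delta$, the measure $\mu_e$ already has mass of order $1/\delta$ on a fixed central square. Such bounds therefore cannot be uniform over attractive models. The update in Section 2.2 pays much less for a feature that is rarely violated, and we will show that in an attractive model only such features can carry much mass.

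## 3. Theoretical properties.

Let $d\ge1$ be an upper bound on the degrees of the graph, and let $\pi(f)$ be the probability that feature $f$ is violated. We first give an oracle inequality for (4).

**Lemma 1.** *Fix $j\ne k$ and a nonrandom finite nonnegative measure $\nu$ on the features for $\{j,k\}$. With probability at least $1-(np)^{-3}$,*
$$|\hat\tau_{jk}-\tau_{jk}|\le C\Big\{\lambda+\mathrm E\big(\ell(\nu)-\ell^*\big)_++\lambda\int\sqrt{\pi}\,d\nu+\lambda^2\|\nu\|\Big\}.\tag{5}$$

The measure $\nu$ appears only in the analysis. It need not be close to the true interactions, provided that it predicts the signs nearly as well as they do.

### 3.1. Unfrustrated models.

**Theorem 1.** *For every unfrustrated monotone graphical model, with probability at least $1-(np)^{-1}$,*
$$\|\hat{\mathbf T}-\mathbf T\|_{\max}\le Cd\,\log^2n\,\sqrt{\frac{\log(np)}n}.\tag{6}$$

The only property of the distribution that enters (6) is its degree. Thresholding immediately gives the following consequences.

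**Corollary 1.** *Under the conditions of Theorem 1, let $t_n$ be the right-hand side of (6). With probability at least $1-(np)^{-1}$, the following hold.*

*(a) Simultaneous testing: the set of pairs with $|\hat\tau_{jk}|>t_n$ contains no false edge, and it contains every edge with $|\tau_{jk}|>2t_n$.*

*(b) Graphical model selection consistency: suppose that $|\tau_{jk}|\ge\kappa$ on every edge and that*
$$n/\log^4n\ge Cd^2\kappa^{-2}\log(np).$$
*Then thresholding $\hat{\mathbf T}$ at $\kappa/2$ recovers the graph and the signs of its edges.*

For fixed $\kappa$, this matches, up to powers of $\log n$, the requirement $n\gg d^2\log p$ that Xue and Zou (2012) obtained for the rank-based graphical lasso and adaptive CLIME. Their results assume a Gaussian copula together with bounds on several matrix norms. For fixed $d$, Theorem 4(a) below shows that the dependence on $\kappa$ and $p$ is optimal, up to powers of $\log n$, even for Gaussian data with known margins.

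Theorem 1 rests on the following compression lemma.

**Lemma 2.** *Let $e$ be an edge of an attractive model, and let $m\in[2,n]$ be a power of two. Put $\varepsilon=n^{-4}$, $L=4\log n$ and $\pi(z)=\Pr(z\in R_e,\ S_e=-1)$. There are a Borel set $D\subset(0,1)^2$ and a set $Z$ of at most $2m$ points such that*

*(a) $\mu_e(D)\le2mL$ and $\int_D\sqrt\pi\,d\mu_e\le9L\log_2m$;*

*(b) $\pi(z)\le2\varepsilon$ for every $z\in Z$;*

*(c) $\Pr(S_e=1,\ R_e\not\subset D,\ R_e\cap Z=\varnothing)\le6/m$.*

The set $D$ is a band between two staircases. Outside the band, $\mu_e$ may have infinite mass. Parts (b) and (c) allow us to replace that mass by atoms at the corners of the staircases. Inside the band the mass is at most of order $m\log n$, and by part (a) its weighted mass in (5) is only of order $\log m\log n$.

### 3.2. Arbitrary sign patterns.

When the model is frustrated, large interactions of opposite signs can cancel, and some quantitative condition is needed; see Theorem 4(b). Define
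$$M=\max_j\sum_{k\ne j}\int\omega\,d|\mu_{jk}|,\qquad \omega(s,t)=\min(s,1-s,t,1-t)^{1/2}.$$
The weight $\omega$ permits unbounded interactions.

**Theorem 2.** *For every monotone graphical model, with probability at least $1-(np)^{-1}$,*
$$\|\hat{\mathbf T}-\mathbf T\|_{\max}\le C(1+M)\sqrt{\frac{\log(np)}n}.$$
*In a nonparanormal model, $M\le12\|\Theta\|_{\ell_1}$.*

Combining this with Proposition 1(c) gives the next result.

**Corollary 2.** *Consider a nonparanormal model with $\max_j\theta_{jj}\le B$ and $|\theta_{jk}|\ge\theta_{\min}$ on every edge. There is a constant $C_B$, depending only on $B$, such that if $\theta_{\min}\ge C_B\|\Theta\|_{\ell_1}\lambda$, then thresholding $-\hat{\mathbf T}$ at $c_B\theta_{\min}/2$ recovers the off-diagonal signs of $\Theta$ with probability at least $1-(np)^{-1}$.*

For $p\ge n$, this signal level has the order of the entrywise bound of Cai, Liu and Zhou (2016) for Gaussian data. When the copula happens to be Gaussian, our estimator thus matches that bound without using the Gaussian form.

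### 3.3. Totally positive distributions.

We now drop the pairwise form (1). A density $g$ is *totally positive*, or MTP$_2$, if $g(u\vee v)g(u\wedge v)\ge g(u)g(v)$ for all $u,v$, where maxima and minima are taken coordinatewise. Here we measure edges by the partial Spearman covariance
$$\rho_{jk}=\mathrm E\operatorname{Cov}\big(U_j,U_k\mid(U_l)_{l\ne j,k}\big).$$
Under total positivity, the conditional law of $(U_j,U_k)$ is positively quadrant dependent. Hoeffding's covariance formula then shows that $\rho_{jk}\ge0$, with equality exactly when $\{j,k\}$ is not an edge.

**Theorem 3.** *Suppose that $U$ has a positive MTP$_2$ density whose marginal densities of all orders are finite, and that $\rho_{jk}\ge\kappa$ on every edge. If*
$$n\ge\exp\{C\kappa^{-4}\log(2/\kappa)\}\log p,$$
*then the rank-based greedy selector recovers the graph with probability at least $1-1/p$, after evaluating $O(\kappa^{-2}p^2)$ covariances.*

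Theorem 3 makes no assumption on the degree, the order of the interactions or their regularity. Positive dependence has been used in greedy algorithms for binary and Gaussian models [Bresler, Koehler and Moitra (2019), Kelner et al. (2020)]. The additional difficulty here is that conditioning on cells leaves some confounding within each cell. We bound this confounding uniformly over all MTP$_2$ laws.

## 4. Lower bounds.

The next result shows that the rate in Theorem 1 is nearly optimal for fixed $d$, and that neither of its structural assumptions can simply be removed.

**Theorem 4.**

*(a) Let $p\ge8$, $0<\kappa\le1/3$ and $n\le(\log p)/(10\kappa^2)$. Every graph estimator errs with probability at least $1/3$ on some attractive Gaussian model with standard normal margins, degree at most one and $\tau_{jk}\ge\kappa$ on every edge.*

*(b) Let $p=4$ and let $n$ be arbitrary. Consider any test of the hypothesis that $\{1,2\}$ is not an edge, with level $\alpha$ over all monotone graphical models. The infimum of its power over attractive models with $\tau_{12}\ge c$ is at most $\alpha$.*

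*(c) For every sufficiently small $\kappa$ there is a dimension $p\le\kappa^{-1/2}$ with the following property. Any estimator that recovers the graph with probability at least $2/3$ throughout the class of Theorem 3 requires $n\ge\exp(c\kappa^{-1/2})$.*

Part (a) is a standard bound [compare Wang, Wainwright and Ramchandran (2010)], included for completeness. Parts (b) and (c) adapt the hidden confounder idea of Shah and Peters (2020) to our shape constraints.

## 5. Discussion.

Xue and Zou (2012) showed that ranks make normal margins unnecessary for graphical modeling. Our results show that the Gaussian copula is unnecessary as well, provided that each interaction has a direction. Without frustration, no quantitative regularity condition is needed. With frustration, a weighted variation bound suffices. Total positivity alone permits recovery from $O(\log p)$ observations, although the cost is then exponential in a power of $1/\kappa$.

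The guarantees are stated on the scale of $\tau_{jk}$ or $\rho_{jk}$, and these coefficients can be small when $X_j$ is almost determined by its other neighbors. Some effect of this kind is unavoidable for rank methods. If two variables are sufficiently accurate copies of a third, then all three have the same ranks with high probability, whether or not the copying errors are dependent.

We do not know whether the factor $d\log^2n$ in (6) can be reduced, and we have not derived a limiting distribution for $\hat\tau_{jk}$. The results are theoretical, and the numerical performance of the estimators remains to be studied.

## Appendix: Technical proofs

**Proof of Proposition 1.** Given $I$, each of the $2^p$ allocations of the endpoints to $(u,u')$ has probability proportional to $g(u)g(u')$. The univariate factors do not depend on the allocation. The sum $\psi_e(u)+\psi_e(u')$ takes one value when $\sigma_e=1$ and another when $\sigma_e=-1$, and almost surely these differ by $\mu_e(R_e)$. This proves (a).

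Write $J=J_{jk}$. By (a), $q^*(\sigma)=\exp(h_j\sigma_j+h_k\sigma_k+J\sigma_j\sigma_k)/\Xi$, where
$$\Xi=2e^J\cosh(h_j+h_k)+2e^{-J}\cosh(h_j-h_k).$$
Therefore
$$\operatorname{Cov}(S_j,S_k\mid\mathcal G_{jk})=4(q^*_{++}q^*_{--}-q^*_{+-}q^*_{-+})=8\sinh(2J)/\Xi^2.$$
Since $4\cosh J\le\Xi\le4e^{|h_j|+|h_k|}\cosh J$, we obtain (3) and the claim about signs. If $\mu_{jk}\ne0$, it charges a compact rectangle. The random rectangle $R_{jk}$ contains this rectangle with positive probability, so $\tau_{jk}\ne0$. If $h_j=h_k=0$, both conditional means vanish and $\tau_{jk}=\mathrm E S_jS_k$. This proves (b).

For (c), let $W\sim N_p(0,\Theta^{-1})$ be the difference of the two latent normal vectors divided by $\sqrt2$. Then $J_{jk}=-\theta_{jk}|W_jW_k|$, so (3) gives $|\tau_{jk}|\le|\theta_{jk}|$. The variable $\sum_{l\ne j}\theta_{jl}W_l$ has variance $\theta_{jj}^2-\theta_{jj}\le B^2$. With probability at least $1/2$, this variable and its analogue for $k$ are at most $3B$ in absolute value, and $|W_j|,|W_k|\in[0.1,3]$. Since $|\theta_{jk}|\le B$, on this event $|h_j|,|h_k|\le18B$ and $|J_{jk}|\ge|\theta_{jk}|/100$. The lower bound now follows from (3). ∎

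**Proof of Lemma 1.** Let $\Delta$ denote the expression in braces in (5). We use five events, each of which fails with probability at most $(np)^{-4}$. Note that $N\ge n/5$ and $np\ge6$.

*Step 1: rounding.* Put $\delta=50\lambda^2$. We claim that, except with probability $np\,e^{-N\delta/2}\le(np)^{-4}$, every point of $(0,1)$ is within $\delta$ of a pilot value in every coordinate. This is trivial if $\delta\ge1$. Otherwise it follows by splitting $(0,1)$ into at most $n$ intervals with lengths in $[\delta/2,\delta]$.

Condition on such a pilot sample. Move each feature to a feature in $\mathcal F$ by rounding $z$ to the nearest pilot values. This changes $1\{z\in R_e\}$ with probability at most $4\delta$. Hence $\pi(f)$ changes by at most $4\delta$, and the expected absolute change in $\ell(\nu)$ is at most $4\delta\|\nu\|$. Thus $\Delta$ increases by at most a constant factor, and we may assume that $\nu$ is supported on $\mathcal F$.

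*Step 2: cumulative loss.* Let $\ell_i$ and $\ell_i^*$ be the losses on the $i$th pair, and put $Y_f=\sum_iy_{if}$. The function $\ell_i$ is convex, with gradient $(-y_{if})_f$ at $\nu_i$. Since $|y_{if}|\le1$, the weights stay positive. At step $i$ their sum increases by $\sum_f\nu_i(f)y_{if}$. If $W$ is their final sum, then
$$\sum_i\{\ell_i(\nu_i)-\ell_i(\nu)\}\le\sum_i\sum_f\{\nu(f)-\nu_i(f)\}y_{if}=\sum_f\nu(f)Y_f+1-W.\tag{7}$$
Applying (7) to the zero measure gives $W\le1+N\log4\le n$. Consequently, for all $f$ and $\eta$,
$$\sum_i\log(1+\eta y_{if})\le\Lambda:=\log(n|\mathcal F||\mathcal H|)\le C\log(np).$$

Let $K_f$ be the number of pairs that violate $f$. We can have $y_{if}<0$ only when $f$ is violated, so
$$\sum_iy_{if}^2\le\sum_i|y_{if}|\le Y_f+2K_f.$$
Using $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, we get $\eta(1-\eta)Y_f\le\Lambda+2\eta^2K_f$. Choose $\eta\in\mathcal H$ within a factor of two of $\min\{1/2,(\Lambda/K_f)^{1/2}\}$. Then
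$$Y_f\le C\big(\sqrt{\Lambda K_f}+\Lambda\big).\tag{8}$$

For independent variables $\xi_i\in[0,b]$, the Chernoff bound gives $\Pr(\sum\xi_i\ge2\sum\mathrm E\xi_i+bt)\le e^{-t}$. We apply it twice. First, $K_f\le2N\pi(f)+C\Lambda$ for all $f\in\mathcal F$ simultaneously. Second, because $\ell^*\ge0$ and $\ell(\nu)\le\log4+\|\nu\|$,
$$\sum_i\{\ell_i(\nu)-\ell_i^*\}_+\le2N\,\mathrm E(\ell(\nu)-\ell^*)_++C(1+\|\nu\|)\Lambda.$$
Together with (7) and (8), these bounds yield
$$\sum_i\{\ell_i(\nu_i)-\ell_i^*\}\le CN\Delta.\tag{9}$$

*Step 3: prediction error.* Let $\mathrm E_i$ denote expectation given the pilot sample and the first $i-1$ pairs. Put
$$H_i=\tfrac12\,\mathrm E_i\sum_\sigma\Big(\sqrt{q_{\nu_i}(\sigma)}-\sqrt{q^*(\sigma)}\Big)^2,$$
where both laws are evaluated on the $i$th pair. Then
$$\mathrm E_i\exp[-\{\ell_i(\nu_i)-\ell_i^*\}/2]=1-H_i\le e^{-H_i}.$$
It follows that $\exp\sum_i[H_i-\{\ell_i(\nu_i)-\ell_i^*\}/2]$ has mean at most one. Markov's inequality and (9) give
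$$\sum_iH_i\le CN\Delta+4\log(np)\le CN\Delta.$$

*Step 4: residual products.* Let $\bar S_i$ be the mean of $q^*$ for the $i$th pair. The prediction $\hat S_i$ is determined by the past and by the $\sigma$-field $\mathcal G_{jk}$ of that pair. Hence
$$\mathrm E_i(S_{ij}-\hat S_{ij})(S_{ik}-\hat S_{ik})=\tau_{jk}+\mathrm E_i(\bar S_{ij}-\hat S_{ij})(\bar S_{ik}-\hat S_{ik}).$$
By the Cauchy–Schwarz inequality, the last term is at most $\mathrm E_i(\sum_\sigma|q_{\nu_i}-q^*|)^2\le8H_i$ in absolute value. The summands in (4) are bounded by 4. The Azuma–Hoeffding inequality therefore gives
$$|\hat\tau_{jk}-\tau_{jk}|\le C\lambda+8N^{-1}\sum_iH_i\le C\Delta.\qquad∎$$

**Proof of Lemma 2.** We first record two facts about attractive models, using the expansion behind the first inequality of Griffiths (1967). The partition function $\Xi(J)=\sum_\sigma\exp(\sum_eJ_e\sigma_e)$ is a power series in $J$ with nonnegative coefficients. Since every $J_e\ge0$,
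$$\mathrm E(S_e\mid I)=\partial\log\Xi/\partial J_e\ge0.\tag{10}$$
Now let $\beta_e\in[0,\mu_e(R_e)]$ be functions of $I$. Then $|J_e-\beta_e|\le J_e$, so
$$\mathrm E\Big\{\exp\Big(-\sum_e\beta_eS_e\Big)\,\Big|\,I\Big\}=\frac{\Xi(J-\beta)}{\Xi(J)}\le1.$$
By Markov's inequality,
$$\Pr\Big(\sum_e\beta_eS_e\le-t\Big)\le e^{-t}.\tag{11}$$

*Construction.* Write $\mu=\mu_e$ and $R=R_e$. Let $(u,v)$ and $(u',v')$ be the two observations restricted to $e$. For $1\le a<m$, define $t_a$ and $b_a$ by
$$\Pr(u<a/m,\ v>t_a)=\varepsilon=\Pr(u>a/m,\ v<b_a).\tag{12}$$
These numbers exist, are unique and increase with $a$, because the density is positive and $\varepsilon<1/m$. Put $t_0=b_0=0$ and $t_m=b_m=1$. We call $C_a=((a-1)/m,a/m]$ the $a$th column, and set
$$D=\bigcup_{a=1}^mC_a\times[b_a,t_{a-1}],\qquad Z=\big\{(a/m,t_a),\ (a/m,b_a):1\le a<m\big\}.$$
Here $[b_a,t_{a-1}]$ is empty if $b_a>t_{a-1}$, as happens for $a=1$ and $a=m$.

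*Mass of a column.* Consider a nonempty piece $Q=C_a\times[b_a,t_{a-1}]$. By (12), the quadrants to its upper left and lower right each have probability $\varepsilon$. If one observation falls in each quadrant, then $S_e=-1$ and $R\supset Q$. Applying (11) to the single edge $e$ gives
$$\varepsilon^2\le\Pr\{\mu(R)S_e\le-\mu(Q)\}\le e^{-\mu(Q)}.$$
Thus
$$\mu(C_a\times[b_a,t_{a-1}])\le2L,\tag{13}$$
which proves the first bound in (a).

For any $z$, the probability $\pi(z)$ is twice the product of the probabilities of the quadrants to the upper left and lower right of $z$. Hence (b) follows from (12).

*Proof of (c).* We exclude null events and the following three events.

1. The two observations lie in the same column. This has probability $1/m$.
2. For some $a$, an observation in column $a$ has its own ordinate outside $(b_{a-1},t_a)$. By (12), this has probability at most $4m\varepsilon\le1/m$.
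3. For some $a$, one observation is in column $a$ and the other has its ordinate in $[t_{a-1},t_a]\cup[b_{a-1},b_a]$. By independence and uniformity of the margins, this has probability at most $4/m$.

Suppose that none of these occurs and that $S_e=1$. Label the observations so that $u<u'$ and $v<v'$, and let $a<a'$ be their columns. Then $v<t_a$ and $v'>b_{a'-1}$.

If $v'>t_a$, then $R$ contains $(a/m,t_a)$. If $v<b_{a'-1}$, then $R$ contains $((a'-1)/m,b_{a'-1})$. Otherwise, since the third event is excluded, $v'<t_{a-1}$ and $v>b_{a'}$. Both sequences are increasing, so in this case $R\subset D$. This proves (c).

*Weighted mass.* Put $\Delta_a=t_a-t_{a-1}+b_a-b_{a-1}$, so that $\sum_a\Delta_a=2$. We claim that
$$\pi(z)\le2\Delta_a/m+4\varepsilon\qquad\text{for }z=(s,t)\notin D\text{ with }s\in C_a.\tag{14}$$
Either $t>t_{a-1}$ or $t<b_a$. Consider the first case. If $z\in R$ and $S_e=-1$, then the upper left corner of $R$ is an observation with abscissa below $a/m$ and ordinate above $t_{a-1}$. By (12), outside an event of probability $4\varepsilon$, this corner lies in the box $C_a\times(t_{a-1},t_a]$.

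Let $\mathcal E$ be the event that the upper left corner of $R$ lies in this box. It is determined by $I$, so (10) gives
$$\Pr(\mathcal E,\ S_e=-1)\le\Pr(\mathcal E,\ S_e=1).$$
When $S_e=1$, the corner takes its abscissa from one observation and its ordinate from the other. By independence, the right-hand side is at most $2(t_a-t_{a-1})/m$. The case $t<b_a$ is handled in the same way, using the lower right corner and the box $C_a\times[b_{a-1},b_a)$. This proves (14).

Now write $D_r$ for the set constructed with $r$ columns in place of $m$. Then $D_1=\varnothing$, and (14) holds trivially for $r=1$. By (13), the part of $D_{2r}$ in any one column at resolution $r$ has mass at most $4L$. Applying (14) at resolution $r$, and then the Cauchy–Schwarz inequality, we obtain
$$\int_{D_{2r}\setminus D_r}\sqrt\pi\,d\mu\le4L\sum_{a=1}^r\sqrt{2\Delta_a/r+4\varepsilon}\le4L\sqrt{4+4r^2\varepsilon}\le9L.$$
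The sets $D_{2r}\setminus D_r$ with $r=1,2,4,\ldots,m/2$ cover $D$. Summing over them completes the proof of (a). ∎

**Proof of Theorem 1.** Reversing a variable permutes the features, and it multiplies $\hat\tau_{jk}$ and $\tau_{jk}$ by the same sign. We may therefore assume that the model is attractive. Since $|\hat\tau_{jk}-\tau_{jk}|\le5$, we may also assume that $\lambda\le1/2$ and $d\le n$. Let $m$ be the power of two in $[1/\lambda,2/\lambda)$. Then $2\le m\le n$.

Fix $j\ne k$. For each of the at most $2d$ edges $e$ that meet $\{j,k\}$, take $D_e$ and $Z_e$ from Lemma 2. Let $\nu_e$ be the restriction of $\mu_e$ to $D_e$, plus an atom of mass $2L$ at each point of $Z_e$. Let $\nu$ place the measure $\nu_e$ on the features $(e,\cdot,+1)$. By Lemma 2(a) and (b),
$$\|\nu\|\le12dmL,\qquad\int\sqrt\pi\,d\nu\le2d\big(9L\log_2m+4mL\sqrt{2\varepsilon}\big)\le CdL^2.\tag{15}$$

For each of the three nonempty sets $F\subset\{j,k\}$, let $\partial F$ be the set of edges with exactly one endpoint in $F$. Put
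$$G_F=\sum_{e\in\partial F}\nu_e(R_e)S_e,\qquad G_F^*=\sum_{e\in\partial F}\mu_e(R_e)S_e.$$
Flipping the signs in $F$ changes $S_e$ exactly for $e\in\partial F$. Hence
$$\ell(\nu)=\log\Big(1+\sum_Fe^{-G_F}\Big),\qquad\ell^*=\log\Big(1+\sum_Fe^{-G_F^*}\Big).$$

Let $\mathcal A$ be the event that no feature $(e,z,+1)$ with $z\in Z_e$ is violated and that
$$\sum_{e\in\partial F}\mu_e(R_e\cap D_e)S_e\ge-L\qquad\text{for all three sets }F.$$
By Lemma 2(b) and (11), $\Pr(\mathcal A^c)\le8dm\varepsilon+3\varepsilon$. On $\mathcal A$ every $G_F\ge-L$, so $\ell(\nu)\le L+\log4$. Let $\mathcal B$ be the event that the event in Lemma 2(c) occurs for none of these edges. Then $\Pr(\mathcal B^c)\le12d/m$.

Work on $\mathcal A\cap\mathcal B$ and fix $F$. If $R_e$ meets $Z_e$ for some $e\in\partial F$, then $S_e=1$ and $G_F\ge2L-L=L$. Otherwise $\nu_e(R_e)=\mu_e(R_e)$ for every concordant $e\in\partial F$, and $\nu_e(R_e)\le\mu_e(R_e)$ for every discordant one, so that $G_F\ge G_F^*$. In both cases $e^{-G_F}\le e^{-G_F^*}+\varepsilon$. Hence $\ell(\nu)\le\ell^*+3\varepsilon$ on $\mathcal A\cap\mathcal B$.

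Since $\ell(\nu)\le\log4+\|\nu\|$ always holds, and since $d,m\le n$,
$$\mathrm E(\ell(\nu)-\ell^*)_+\le3\varepsilon+\frac{12d}m(L+\log4)+11dm\varepsilon(\log4+12dmL)\le\frac{CdL}m.\tag{16}$$
Substituting (15) and (16) into Lemma 1 gives
$$|\hat\tau_{jk}-\tau_{jk}|\le C\big(\lambda+dL/m+\lambda dL^2+\lambda^2dmL\big)\le CdL^2\lambda.$$
A union bound over the pairs $\{j,k\}$ finishes the proof. ∎

**Proof of Theorem 2.** Assume $M<\infty$ and fix $j\ne k$. For each edge $e$ that meets $\{j,k\}$, let $\nu$ place the restriction of $|\mu_e|$ to $\{\omega\ge\lambda\}$ on the features $(e,\cdot,\zeta)$, where $\zeta$ is the sign of $\mu_e$. Because $\Pr(s\in I_l)=2s(1-s)$, we have $\Pr(z\in R_e)\le2\omega(z)^2$. Therefore $\|\nu\|\le2M/\lambda$ and $\int\sqrt\pi\,d\nu\le2\sqrt2M$. Moreover,
$$\mathrm E|\ell(\nu)-\ell^*|\le\sum_e\int_{\{\omega<\lambda\}}\Pr(z\in R_e)\,d|\mu_e|(z)\le4M\lambda.$$
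Lemma 1 and a union bound give the first claim.

In the nonparanormal model, $\mu_{jk}$ is the image of $-\theta_{jk}\,dx\,dy$ under $(\Phi,\Phi)$, where $\Phi$ is the standard normal distribution function. Using $1-\Phi(r)\le e^{-r^2/2}/2$ for $r\ge0$, we find
$$\int\omega\,d|\mu_{jk}|=|\theta_{jk}|\int_0^\infty8r\sqrt{1-\Phi(r)}\,dr\le8\sqrt2\,|\theta_{jk}|\le12|\theta_{jk}|.\qquad∎$$

**Proof of Theorem 3.** We use three properties of MTP$_2$ densities [Karlin and Rinott (1980)]:

1. Marginals and restrictions to boxes are again MTP$_2$.
2. Two bounded increasing functions have nonnegative covariance.
3. The conditional expectation of a bounded increasing function, given some coordinates, is increasing in those coordinates.

*Estimation.* By the Dvoretzky–Kiefer–Wolfowitz inequality, with probability at least $1-1/(2p)$ all empirical distribution functions from the first half of the sample have error at most $h^K/4$. Condition on such a first half. Each cell is then a box with sides at most $1/m+h^K/2\le h^K$. Put
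$$\gamma_{jk}(A)=\mathrm E\operatorname{Cov}(U_j,U_k\mid A\text{-cell}).$$
Replacing $U$ by $\hat U$ changes this quantity by at most $h^K/4\le\kappa/64$.

The statistic $\hat\gamma_{jk}(A)$ is one sample mean minus a sum of at most $(m+1)^{|A|}$ terms $xy/z$. In each term, $x$, $y$ and $z$ are sample means of $[0,1]$-valued variables with $x,y\le z$. On this convex domain, the partial derivatives of $xy/z$ are bounded by one. Also, $\log\{(m+1)^K\}\le C\kappa^{-4}\log(2/\kappa)$. Under the assumed sample size, Hoeffding's inequality and a union bound therefore give
$$|\hat\gamma_{jk}(A)-\gamma_{jk}(A)|\le\kappa/8\qquad\text{for all }j,k\text{ and all }|A|\le K,\tag{17}$$
with probability at least $1-1/(2p)$. We work on this event.

*Termination.* Suppose that $k$ is added to $A$, where $|A|\le K$. By (17), $\gamma_{jk}(A)\ge3\kappa/8$. If $U_k$ is replaced by the midpoint of its cell, this covariance remains at least $\kappa/4$. The midpoint is determined by the $(A\cup\{k\})$-cell and has variance at most $1/4$. The Cauchy–Schwarz inequality then gives
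$$\gamma_{jj}(A)-\gamma_{jj}(A\cup\{k\})\ge\kappa^2/4.$$
Since $\gamma_{jj}(\varnothing)=1/12$, fewer than $K$ nodes are added.

*Neighbors are retained.* Let $j,k\notin A$, and let $V=(U_l)_{l\ne j,k}$. By the law of total covariance and the three properties above,
$$\gamma_{jk}(A)=\rho_{jk}+\mathrm E\operatorname{Cov}\{\mathrm E(U_j\mid V),\mathrm E(U_k\mid V)\mid A\text{-cell}\}\ge\rho_{jk}.$$
By (17), every neighbor of $j$ belongs to the final set $A$ and survives the pruning step.

*Other nodes are removed.* Let $k\in A$ be a nonneighbor of $j$. Put $A'=A\setminus\{k\}$ and $r=|A'|$. The set $A'$ contains all neighbors of $j$, and the density is positive. Hence $\mathrm E\{U_j\mid(U_l)_{l\ne j}\}=\phi(U_{A'})$ for an increasing function $\phi$ with values in $[0,1]$. It follows that $\gamma_{jk}(A')$ is at most the expected oscillation of $\phi$ over the cell containing $U_{A'}$. This is zero if $r=0$, so assume $r\ge1$.

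Successive conditional quantile functions give a map $Q$ such that $Q(W)$ has the law of $U_{A'}$ when $W$ is uniform on $(0,1)^r$. By the third property, $Q$ is increasing. Let $\mathbf 1=(1,\ldots,1)$, and suppose that $w$ and $w+h\mathbf1$ lie in $(0,1)^r$. The coordinate $Q_l$ maps the cube $[w,w+h\mathbf1]$ into the interval $[Q_l(w),Q_l(w+h\mathbf1)]$. Because $Q_l(W)$ is uniform,
$$Q_l(w+h\mathbf1)-Q_l(w)\ge h^r\ge h^K.$$
Thus, for $w\in(h,1-h)^r$, the cell containing $Q(w)$ lies between $Q(w-h\mathbf1)$ and $Q(w+h\mathbf1)$. The expected oscillation is therefore at most
$$2rh+\int_{(h,1-h)^r}\big\{\phi(Q(w+h\mathbf1))-\phi(Q(w-h\mathbf1))\big\}\,dw\le4rh\le\kappa/4.$$
Here the integral was bounded by the volume of $(2h,1)^r\setminus(0,1-2h)^r$. By (17), $\hat\gamma_{jk}(A')<\kappa/2$, and $k$ is removed. ∎

**Proof of Theorem 4.** For (a), let $P_0=N_p(0,\mathbf I)$. For $k\ge2$, let $P_k$ differ from $P_0$ only through a correlation $r=\sin(\pi\kappa/2)\le1/2$ between $X_1$ and $X_k$. Under $P_k$ we have $\tau_{1k}=\kappa$. The $\chi^2$ divergence of the uniform mixture of the $P_k^n$ from $P_0^n$ is
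$$\frac{(1-r^2)^{-n}-1}{p-1}\le\frac{e^{5n\kappa^2}}{p-1}\le\frac{\sqrt p}{p-1}\le\frac49.$$
The total variation distance is then at most $1/3$, which proves (a).

Parts (b) and (c) use a common construction. Let $w$ be a probability mass function on $\{\pm1\}^2\times\mathcal Z$, with $\mathcal Z$ finite, and let $w_*$ be the largest marginal probability of a point of $\mathcal Z$. For $0<a\le1$ and independent uniform signs $\xi(z)$, define the probability mass functions
$$Q_\xi(x,z)=\frac{w(x,z)\,e^{a(x_1+x_2)\xi(z)}}{\Xi_\xi},\qquad\bar Q(x,z)=\frac{w(x,z)\cosh\{a(x_1+x_2)\}}{\bar\Xi}.$$
The normalizing constants satisfy $\bar\Xi=\mathrm E\,\Xi_\xi\ge1$. We claim that
$$\mathrm{TV}(\mathrm EQ_\xi^n,\bar Q^n)\le10n^2w_*.\tag{18}$$

At a sample with distinct values of $z$, the ratio $\mathrm EQ_\xi^n/\bar Q^n$ equals $\tilde{\mathrm E}(\bar\Xi/\Xi_\xi)^n$. Here $\tilde{\mathrm E}$ refers to a tilted law of $\xi$, under which only the $n$ sampled signs change their distribution. Hence $\tilde{\mathrm E}\,\Xi_\xi\le\bar\Xi+e^2nw_*$. By Jensen's inequality, the ratio is at least $1-e^2n^2w_*$. Under $\bar Q^n$, a repeated value of $z$ has probability at most $2n^2w_*$. These two bounds prove (18).

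For (b), let $w$ be uniform, with $\mathcal Z=\{1,\ldots,K\}$ and $a=1$, and record $z$ twice, as $X_3=X_4=z$. Then $Q_\xi$ is the limit in total variation, as $t\to\infty$, of the laws on $\{\pm1\}^2\times\mathcal Z^2$ proportional to
$$\exp\big[(x_1+x_2)\{2x_3+\xi(x_3)\}-2(x_1+x_2)x_4-t(x_3-x_4)^2\big].$$
Since $2x+\xi(x)$ is nondecreasing on $\mathcal Z$, these are monotone graphical models, and they lack the edge $\{1,2\}$.

Likewise, $\bar Q$ is the limit of the attractive models proportional to $\cosh(x_1+x_2)\exp\{-t(x_3-x_4)^2\}$. In these models $\tau_{12}$ is a positive constant that does not depend on $t$ or $K$. Let $t\to\infty$, and then let $K\to\infty$ in (18), where $w_*=1/K$. This proves (b).

For (c), write $y=(x_1,x_2,z)\in\{\pm1\}^p$. Take $\beta=1/(2p)$, $a=\beta/4$ and
$$w(y)\propto\exp\Big(\beta\sum_{j<k,\ (j,k)\ne(1,2)}y_jy_k\Big).$$
The normalizing sum is at least $2^p$ by Jensen's inequality, so $w_*\le4e^{p/4}2^{-p}$.

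For every pair other than $\{1,2\}$, the mixed differences of $\log Q_\xi$ and $\log\bar Q$ are at least $4\beta-8a=2\beta$. For the pair $\{1,2\}$, they equal zero under $Q_\xi$ and $2\log\cosh(2a)\ge cp^{-2}$ under $\bar Q$. All these laws are therefore MTP$_2$, and only $\bar Q$ has the edge $\{1,2\}$.

Changing one coordinate changes each log-probability by at most 2. The four conditional probabilities of any pair are thus bounded below by an absolute constant, and the conditional covariance of the pair is at least $c$ times its mixed difference. Random tie-breaking multiplies this covariance by $1/16$. Consequently $\rho_{jk}\ge c_0p^{-2}$ on every edge, for an absolute constant $c_0\in(0,1]$.

Take $p=\lfloor(c_0/\kappa)^{1/2}\rfloor$, so that all these laws belong to the class of Theorem 3. Recovery with probability $2/3$ requires the distance in (18) to be at least $1/3$. For small $\kappa$, this forces $n\ge\exp(c\kappa^{-1/2})$. ∎
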